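\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newenvironment{Remark}{\begin{rem}\rm}{\end{rem}}
\newcommand{\qed}{\unskip\nobreak\hfill$\Box$\par\addvspace{\medskipamount}}
\newenvironment{proof}{\par\addvspace{\medskipamount}\noindent{\it Proof}.}{\qed}
\newcommand{\ang}[1]{\left\langle #1\right\rangle}
\newcommand{\brak}[1]{\left(#1\right)}
\newcommand{\crl}[1]{\left\{#1\right\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\numberwithin{equation}{section}

\title{Countably additive representation of increasing\\
convex functionals: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
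\maketitle

\begin{abstract}
We give a short proof of the sup-representation of Cheridito, Kupper and Tangpi for increasing convex
functionals on the bounded Borel functions on a Hausdorff space. It uses only the algebraic Hahn--Banach
theorem and the Riesz representation theorem on compact spaces, needs no topology on any space of
functions or measures, and works under a weaker hypothesis. A short derivation of their
max-representation on lattices of continuous functions is included.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\Omega$ be a non-empty set and $X$ a linear subspace of $\R^{\Omega}$, ordered pointwise. Consider a
convex functional $\phi \colon X \to \R \cup \crl{+\infty}$ which is increasing, that is, order preserving.
We write $I(\phi)$ for the set of those $f \in X$ for which, given any $g \in X$, the value $\phi(f + tg)$ is
finite for all sufficiently small $t \ge 0$. Integrals are denoted by $\ang{f,\mu} := \int f \, d\mu$, and for a
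set $Z \subseteq X$ of $\mu$-integrable functions we put
\[
\phi^*_Z(\mu) := \sup_{f \in Z} \brak{\ang{f,\mu} - \phi(f)}.
\]

Cheridito, Kupper and Tangpi \cite{CKT} proved two theorems that recover $\phi$ from the values of such a
conjugate on countably additive measures. They are Theorems \ref{thm:max} and \ref{thm:sup} below. The second
is by far the harder one, and the main purpose of this note is to give a simple proof of it.

For the first, let $\Omega$ be a topological space and $X$ a {\sl Stone vector lattice}, which means that
$f \wedge g$ and $f \wedge 1$ are in $X$ whenever $f$ and $g$ are. The symbol $ca^+(X)$ stands for the measures
on the $\sigma$-algebra generated by $X$ that integrate all members of $X$. Given $f \in I(\phi)$ and a sequence
$f_n \downarrow 0$ (pointwise) in $X$, let us call $\hat\phi \colon Y \to \R$ an
{\sl $(\varepsilon,m)$-majorant} if $Y$ is a convex subset of $\R_+^{\Omega}$ containing $0$, the function
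$\hat\phi$ is increasing and convex, and
\[
\varepsilon f_n \in Y, \qquad \phi(f + \varepsilon f_n) - \phi(f) \le \hat\phi(\varepsilon f_n)
\quad \mbox{for } n \ge m.
\]
In this language, conditions (A) and (B) of \cite{CKT} ask the following of every such $f$ and $(f_n)$.

\begin{itemize}
\item[{\bf (A)}]
There is an $\varepsilon > 0$ such that, given any $\delta > 0$, one can find $m \in \N$, a function
$g \in \R_+^{\Omega}$ with $\crl{g < \varepsilon}$ relatively compact, and an $(\varepsilon,m)$-majorant
satisfying $f_m g \in Y$, $(\varepsilon - g)^+ \in Y$ and $\hat\phi(f_m g) \le \delta$.
\item[{\bf (B)}]
One can find $m \in \N$, a $(1/m,m)$-majorant with $\hat\phi(0) = 0$, a function $g \in Y$ and, for each
$k \ge m$, some $g_k \in Y$ and $m_k \in \N$ such that $\crl{f_m > g/k}$ is a relatively compact set lying in
$\crl{m_k g_k \ge 1}$.
\end{itemize}

\begin{theorem} \label{thm:max}
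{\rm (Theorem 1.3 of \cite{CKT})}
Suppose the Stone vector lattice $X$ consists of continuous functions. If
$\phi \colon X \to \R \cup \crl{+\infty}$ is increasing, convex and has property {\rm (A)} or {\rm (B)}, then
\[
\phi(f) = \max_{\mu \in ca^+(X)} \brak{\ang{f,\mu} - \phi^*_X(\mu)}, \quad f \in I(\phi).
\]
\end{theorem}

For the second theorem, $\Omega$ is a Hausdorff space and $\F$ its Borel $\sigma$-algebra. The bounded
continuous, upper semicontinuous and Borel functions on $\Omega$ form the classes
$C_b \subseteq U_b \subseteq B_b$. The set $ca^+_r(\F)$ consists of the finite measures on $\F$ that are
{\sl regular}, in the sense that the measure of every Borel set is the supremum of the measures of its compact
subsets. For an increasing convex $\phi \colon B_b \to \R \cup \crl{+\infty}$, put
\[
\phi_r(f) := \sup \crl{\phi(u) : u \in U_b, \, u \le f},
\]
and call $\phi$ {\sl lower regular} if $\phi_r = \phi$. The hypotheses considered in \cite{CKT} are these:

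\begin{itemize}
\item[{\bf (C)}]
$\phi$ is finite everywhere, and for suitable compact sets $K_1 \subseteq K_2 \subseteq \dots$, one has
$\phi(f_n) \uparrow \phi(f)$ whenever $f$ and $f_1 \le f_2 \le \dots$ are in $B_b$ and $f_n = f$ on $K_m$ for
all $n \ge m$.
\item[{\bf (D)}]
For suitable compact sets $K_1 \subseteq K_2 \subseteq \dots$, one has $\phi(f_n) \uparrow \phi(f)$ whenever
$f$ and $f_1 \le f_2 \le \dots$ are in $B_b$ and $|f - f_n| \le 1/m$ on $K_m$ for all $n \ge m$.
\end{itemize}
We will only use a common consequence of the two:
\begin{itemize}
\item[{\bf (E)}]
$\displaystyle \phi(f) = \sup_{K \text{ compact}} \phi(f - 1_{K^c})
= \sup_{\varepsilon > 0} \phi(f - \varepsilon)$ \ for every $f \in B_b$.
\end{itemize}
Indeed, under (C) or (D), the choice $f_n = f - 1_{K_n^c}$ shows that the first supremum equals $\phi(f)$. For
the second, take $f_n = f - 1/n$ under (D), and note that under (C) the convex function $t \mapsto \phi(f-t)$
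is real-valued and hence continuous. So Theorem 1.7 of \cite{CKT} is contained in the following statement.

\begin{theorem} \label{thm:sup}
Suppose $\Omega$ is Hausdorff and $\phi \colon B_b \to \R \cup \crl{+\infty}$ is increasing, convex and has
property {\rm (E)}. Define
\[
S(f) := \sup_{\mu \in ca^+_r(\F)} \brak{\ang{f,\mu} - \phi^*_{C_b}(\mu)}, \quad f \in B_b.
\]
Then
\begin{equation} \label{three}
\phi = S \mbox{ on } C_b, \qquad \phi \le S \mbox{ on } U_b, \qquad \phi_r \le S \mbox{ on } B_b.
\end{equation}
If $\phi^*_{C_b} = \phi^*_{U_b}$ on $ca^+_r(\F)$, equality holds throughout \eqref{three}. If moreover
$\phi$ is lower regular, then $\phi = S$ on $B_b$.
\end{theorem}

In the linear case our argument gives Corollary 1.8 of \cite{CKT}, without the metrizability assumed in part
of that result.

\begin{corollary} \label{cor:lin}
Suppose $\Omega$ is Hausdorff and $\phi \colon B_b \to \R$ is positive, linear and has property {\rm (C)}.
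Then some $\mu \in ca^+_r(\F)$ satisfies
\[
\phi = \ang{\cdot,\mu} \mbox{ on } C_b, \qquad \phi \le \ang{\cdot,\mu} \mbox{ on } U_b, \qquad
\phi_r \le \ang{\cdot,\mu} \mbox{ on } B_b,
\]
with equality throughout if $\phi^*_{C_b}(\mu) = \phi^*_{U_b}(\mu)$.
\end{corollary}

\begin{Remark}
Property (E) is necessary for $\phi = S$ to hold on $B_b$. It is shared by all functionals
$\ang{\cdot,\mu} - c$ with $\mu \in ca^+_r(\F)$, and it passes to suprema. It is also strictly weaker than (C)
and (D). For instance, $\phi(f) = \sup_{\omega} f(\omega)$ always satisfies (E). If $\Omega$ is not
$\sigma$-compact, it violates (C) and (D), as one sees from $f_n = 0$ and $f = 1_{\{\omega\}}$ with
$\omega \notin \bigcup_n K_n$.
\end{Remark}

The idea behind Theorem \ref{thm:sup} is easiest to see for real-valued $\phi$. Given $a < \phi(f)$, repeated
use of (E) produces compact sets $H_1 \subseteq H_2 \subseteq \dots$ such that
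$w_n = 1_{H_1^c} + \dots + 1_{H_n^c}$ satisfies $\phi(f - w_n) > a$ for all $n$. Let $\ell$ be a subgradient at
$f$ of the convex functional $g \mapsto \inf_n \phi(g - w_n)$. Then
\[
a + \ell(\cdot - f) \le \phi \qquad \mbox{and} \qquad n \, \ell(1_{H_n^c}) \le \ell(w_n) \le \phi(f) - a.
\]
So $\ell$ is almost carried by compact sets, and the Riesz theorem yields a regular measure dominating it on
$U_b$. This suffices, because $f - h \in U_b$ for $f \in U_b$ and $h \in C_b$.

The original proof in \cite{CKT} develops a duality theory for sequences of continuous functions and sequences
of measures. It relies on the theorems of Krein--\v{S}mulian, Banach--Alaoglu, Mackey--Arens and
Fenchel--Moreau, treats (C) and (D) separately, and runs its construction a second time to reach $U_b$. None of
this is needed here. The closest later work we know of concerns real-valued functionals on $C_b$ over a Polish
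space that are continuous from below. Delbaen \cite{Del1,Del2} represented them by means of a compactification
and Baire's theorem. Nendel \cite{Nen} reproved this by establishing lower semicontinuity in the mixed topology
and applying locally convex duality. These results do not contain Theorem \ref{thm:sup}. Nor do we reprove them,
since in their setting the compact sets still have to be constructed.

Several of our ingredients have well-known ancestors. The idea of subtracting infinitely many bounded
perturbations, one at a time, while keeping $\phi$ above a given level appears in a more elaborate form in
\cite{Nen}, where it is adapted from Ulam's tightness argument. A similar recursion underlies the usual proof of
the Krein--\v{S}mulian theorem. The value $+\infty$ is handled by the classical Lipschitz regularization through
inf-convolution. Lemma \ref{lem:measure} is a version of the standard passage from tight functionals to Radon
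measures; compare \cite{vR}, Section 7.10 of \cite{Bog} and Section 416 of \cite{Fre}. The simplification comes
from running the recursion directly in $B_b$ and building its output into one auxiliary functional, a single
subgradient of which replaces the duality theory. For Theorem \ref{thm:max} we keep the strategy of \cite{CKT}
and only shorten the estimates.

Section \ref{sec:max} recalls the existence of subgradients and proves Theorem \ref{thm:max}. Theorem
\ref{thm:sup} and Corollary \ref{cor:lin} are proved in Section \ref{sec:sup}, which takes nothing from Section
\ref{sec:max} except Lemma \ref{lem:sub}.

\section{Derivation of the max-representation}
\label{sec:max}

Both theorems rest on the following textbook fact.

\begin{lemma} \label{lem:sub}
Let $\psi \colon X \to \R \cup \crl{+\infty}$ be increasing and convex on a linear space
$X \subseteq \R^{\Omega}$, and let $f \in I(\psi)$. Then some positive linear functional $\ell \colon X \to \R$
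satisfies $\ell(g - f) \le \psi(g) - \psi(f)$ for all $g \in X$.
\end{lemma}

\begin{proof}
The limit $p(h) := \lim_{t \downarrow 0} (\psi(f + th) - \psi(f))/t$ is finite, sublinear in $h \in X$ and at
most $\psi(f+h) - \psi(f)$. The Hahn--Banach theorem provides a linear $\ell \le p$. It is positive because
$p(h) \le 0$ for $h \le 0$.
\end{proof}

\medskip
\noindent
{\bf Proof of Theorem \ref{thm:max}}\\
Fix $f \in I(\phi)$, and take $\ell$ from Lemma \ref{lem:sub} with $\psi = \phi$. The Daniell--Stone theorem
(Theorem 4.5.2 in \cite{Dud}) says that a positive linear functional $\ell$ on a Stone vector lattice equals
$\ang{\cdot,\mu}$ for some $\mu \in ca^+(X)$, provided that $\ell(h_n) \to 0$ whenever $h_n \downarrow 0$ in $X$.
Such a $\mu$ satisfies $\ang{f,\mu} - \phi^*_X(\mu) \ge \phi(f)$ by the choice of $\ell$, and the reverse
inequality holds for every measure in $ca^+(X)$. So only the proviso has to be checked.

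Let $h_n \downarrow 0$ in $X$ and put $f_n := (1 + 1/n) h_n$. Then $f_n \downarrow 0$, and it suffices to show
$\ell(f_n) \to 0$. By Dini's theorem, $f_n \to 0$ uniformly on relatively compact sets. Below, a supremum over
the empty set is $0$.

Under (A), take $\varepsilon$ and then, for a given $\delta > 0$, take $m$, $g$ and $\hat\phi$ as in that
condition. Let $t_n$ be the supremum of $f_n$ over $\crl{g < \varepsilon}$, so that $t_n \to 0$. Thanks to the
factor $1 + 1/n$, there is a $\theta \in (0,1)$ with $f_n \le \theta f_m$ for all $n > m$. For these $n$,
\[
\varepsilon f_n \le f_n g + f_n (\varepsilon - g)^+ \le \theta f_m g + t_n (\varepsilon - g)^+ .
\]
For large $n$, the right side is a convex combination of $f_m g$, $(\varepsilon - g)^+$ and $0$. As
$\hat\phi(0) \le \hat\phi(f_m g) \le \delta$, we get
\[
\varepsilon \ell(f_n) \le \hat\phi(\varepsilon f_n)
\le (1 - t_n) \delta + t_n \hat\phi\brak{(\varepsilon - g)^+} \to \delta.
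\]
Since $\varepsilon$ does not depend on $\delta$, this gives $\ell(f_n) \to 0$.

Under (B), fix $k > m$ and let $t_n$ be the supremum of $f_n$ over $\crl{f_m > g/k}$. Again $t_n \to 0$, and
$f_n/m \le f_n \le g/k + t_n m_k g_k$ for $n \ge m$. For large $n$, the right side is a convex combination of
$g$, $g_k$ and $0$, so
\[
\ell(f_n)/m \le \hat\phi(f_n/m) \le \hat\phi(g)/k + t_n m_k \hat\phi(g_k) \to \hat\phi(g)/k.
\]
Letting $k \to \infty$ gives $\ell(f_n) \to 0$.
\qed

\section{Derivation of the sup-representation}
\label{sec:sup}

From now on $\Omega$ is a Hausdorff space, so its compact subsets are closed. Call a positive linear functional
$\ell \colon B_b \to \R$ {\sl tight} if $\ell(1_{H_n^c}) \to 0$ for some compact sets
$\emptyset = H_0 \subseteq H_1 \subseteq H_2 \subseteq \dots$

\begin{proposition} \label{prop:tight}
Let $\phi \colon B_b \to \R \cup \crl{+\infty}$ be increasing and convex with property {\rm (E)}. For every
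$f \in B_b$ and every real $a < \phi(f)$, there is a tight positive linear functional $\ell$ such that
\begin{equation} \label{minorant}
a + \ell(g - f) \le \phi(g) \quad \mbox{for all } g \in B_b.
\end{equation}
\end{proposition}

\begin{proof}
If $\phi \equiv +\infty$, take $\ell = 0$. Otherwise, monotonicity shows that for each $g \in B_b$, the value
$\phi(g - t)$ is finite for all large constants $t$. Choose $c \ge 0$ with $d := \phi(f - c) < +\infty$, a real
$b < \phi(f - c - 1)$ and, by (E), an $\varepsilon > 0$ with $\phi(f - \varepsilon) > a$.

Step 1: There are compact sets $\emptyset = H_0 \subseteq H_1 \subseteq \dots$ such that the functions
$w_n := \sum_{j=1}^n 1_{H_j^c}$ satisfy
\begin{equation} \label{recursion}
\phi(f - w_n - \varepsilon) > a \quad \mbox{and} \quad \phi(f - w_n - c - 1) > b
\end{equation}
for all $n \ge 0$. Indeed, \eqref{recursion} holds for $w_0 = 0$. If it holds for $w_n$, then by (E), each of
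the two inequalities survives the subtraction of $1_{K^c}$ from the argument for some compact $K$. Let
$H_{n+1}$ be the union of these two sets and $H_n$.

Step 2: With $k := d - b + |a-b|/\varepsilon > 0$, one has
\begin{equation} \label{line}
\phi(f - w_n - t) + kt \ge a \quad \mbox{for all } n \ge 0 \mbox{ and } t \ge 0.
\end{equation}
For $t \le \varepsilon$, this is clear from \eqref{recursion}. Furthermore, $\gamma(t) := \phi(f - w_n - t)$ is
convex and non-increasing, with $\gamma(c) \le d$ and $\gamma(c+1) > b$. So it exceeds $b$ up to $c+1$, and from
there on its slopes are at least $-(d-b)$. Hence $\gamma(t) \ge b - (d-b)t$ for $t \ge 0$, which gives
\eqref{line} for $t \ge \varepsilon$.

Step 3: Define
\[
\psi(g) := \inf_{n \ge 0, \; t \ge 0} \brak{\phi(g - w_n - t) + kt}, \quad g \in B_b.
\]
The expression in brackets is increasing in $g$, jointly convex in $(g,t)$ and non-increasing in $n$. Therefore
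$\psi$ is increasing and convex. It never takes the value $+\infty$, and by \eqref{line},
$a \le \psi(f) \le \frac12 \psi(g) + \frac12 \psi(2f - g)$. So $\psi$ is real-valued, and Lemma \ref{lem:sub}
yields a positive linear $\ell$ with
\[
a + \ell(g - f) \le \psi(g) \quad \mbox{for all } g \in B_b.
\]
This implies \eqref{minorant} because $\psi \le \phi$. For $g = f + w_n$, it gives
\[
n \, \ell(1_{H_n^c}) \le \ell(w_n) \le \psi(f + w_n) - a \le d + kc - a,
\]
so $\ell$ is tight.
\end{proof}

We use the Riesz representation theorem in the following form (Theorem 7.2 and Corollary 7.6 in \cite{Fol}). To
every positive linear functional $\Lambda$ on the space $C(H)$ of continuous functions on a compact Hausdorff
space $H$, there corresponds a finite regular Borel measure $\nu$ on $H$ with
\[
\nu(F) = \inf \crl{\Lambda(v) : v \in C(H), \, v \ge 1_F} \quad \mbox{for all closed } F \subseteq H.
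\]
We also need the usual staircase approximation: for $f \in B_b$, $r := \inf f$ and $j \in \N$,
\begin{equation} \label{stairs}
f^{(j)} := r + \frac{1}{j} \sum_{i \ge 1} 1_{\crl{f \ge r + i/j}}
\quad \mbox{satisfies} \quad f^{(j)} \le f \le f^{(j)} + \frac1j,
\end{equation}
and only finitely many of the sets in the sum are non-empty.

\begin{lemma} \label{lem:measure}
For every tight positive linear functional $\ell$ on $B_b$, there is a $\mu \in ca^+_r(\F)$ such that
$\ell(u) \le \ang{u,\mu}$ for all $u \in U_b$.
\end{lemma}

\begin{proof}
Take $(H_n)$ as in the definition of tightness and put $D_n := H_n \setminus H_{n-1}$. Apply the Riesz theorem
to $v \mapsto \ell(v 1_{D_n})$ on $C(H_n)$, where $v 1_{D_n}$ is extended by zero to $\Omega$. Regarded as a
measure on $\Omega$, the result is a $\mu_n \in ca^+_r(\F)$ (zero if $H_n$ is empty) with
\[
\mu_n(\Omega) = \ell(1_{D_n}) \quad \mbox{and} \quad \mu_n(F) \ge \ell(1_{F \cap D_n})
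\mbox{ for all closed } F \subseteq \Omega.
\]
By tightness, $\sum_n \ell(1_{F \cap D_n}) = \lim_n \ell(1_{F \cap H_n}) = \ell(1_F)$. So $\mu := \sum_n \mu_n$
satisfies $\mu(\Omega) = \ell(1)$ and $\mu(F) \ge \ell(1_F)$ for closed $F$. It is regular, since the partial
sums are regular and the mass of the remainder tends to $0$. For $u \in U_b$, the level sets in \eqref{stairs}
are closed, whence
\[
\ell(u) - \ell(1)/j \le \ell(u^{(j)}) \le \langle u^{(j)},\mu \rangle \le \ang{u,\mu}.
\]
Now let $j \to \infty$.
\end{proof}

\medskip
\noindent
{\bf Proof of Theorem \ref{thm:sup}}\\
If $\phi \equiv +\infty$, then $\phi_r \equiv S \equiv +\infty$, so we may exclude this case. Let $f \in U_b$
and $a < \phi(f)$. Take $\ell$ from Proposition \ref{prop:tight} and $\mu$ from Lemma \ref{lem:measure}. For
every $h \in C_b$, the function $f - h$ is in $U_b$, so
\[
a - \phi(h) \le \ell(f - h) \le \ang{f,\mu} - \ang{h,\mu}.
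\]
This means $a \le \ang{f,\mu} - \phi^*_{C_b}(\mu)$, and we have proved $\phi \le S$ on $U_b$. On $C_b$, the
inequality $S \le \phi$ holds by the definition of $\phi^*_{C_b}$. Since $S$ is increasing, we also get
$\phi_r \le S$ on $B_b$. This establishes \eqref{three}.

Next, every $\mu \in ca^+_r(\F)$ and $f \in B_b$ satisfy
\begin{equation} \label{inner}
\ang{f,\mu} = \sup \crl{\ang{u,\mu} : u \in U_b, \, u \le f},
\end{equation}
as one sees by replacing the finitely many level sets in \eqref{stairs} with compact subsets of almost the same
measure. For $u$ as in \eqref{inner}, one has $\ang{u,\mu} - \phi^*_{U_b}(\mu) \le \phi(u) \le \phi_r(f)$.
Consequently, $\ang{f,\mu} - \phi^*_{U_b}(\mu) \le \phi_r(f)$. So if $\phi^*_{C_b} = \phi^*_{U_b}$ on
$ca^+_r(\F)$, then $S = \phi_r$ on $B_b$. The remaining assertions follow, because $\phi_r = \phi$ on $U_b$, and
on all of $B_b$ if $\phi$ is lower regular.
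\qed

\medskip
\noindent
{\bf Proof of Corollary \ref{cor:lin}}\\
By (C), $\phi(1_{K_n}) \to \phi(1)$, so $\phi$ is tight. Lemma \ref{lem:measure} gives a $\mu \in ca^+_r(\F)$
with $\phi \le \ang{\cdot,\mu}$ on $U_b$, and hence $\phi_r \le \ang{\cdot,\mu}$ on $B_b$. Applying the first
inequality to $f$ and $-f$ gives equality on $C_b$, so $\phi^*_{C_b}(\mu) = 0$. If also $\phi^*_{U_b}(\mu) = 0$,
then $\phi = \ang{\cdot,\mu}$ on $U_b$, and \eqref{inner} shows that $\phi_r = \ang{\cdot,\mu}$ on $B_b$.
\qed

\end{document}
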